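\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{notn}[thm]{Notation}

\newcommand{\tM}{\widetilde{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fl}{fill}
\DeclareMathOperator{\diam}{diam}

\title{The entropy gap in pseudo-Anosov isotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A surface homeomorphism $g$ isotopic to a pseudo-Anosov map $f$ has a canonical
expansive factor $\Phi_g$, in which orbits that stay a bounded distance apart in the
universal cover are identified. We prove that the topological entropies satisfy
\[
  h(g)-h(\Phi_g)\ \ge\ c\,\bigl(h(\Phi_g)-h(f)\bigr),
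\]
where $c>0$ depends only on $f$ and on a bound for the distance of the factor
from~$f$ in Fathi's hyperbolic extension. No differentiability is assumed.

In particular, if such a factor has more entropy than $f$, then its entropy cannot be
approached by the entropies of the homeomorphisms which realize it. This answers the
entropy gap question of Carrasco, Rodriguez Hertz, Rodriguez Hertz and Ures, and
extends their strict inequality from $C^\infty$ diffeomorphisms to all
homeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Thurston's work on surface homeomorphisms~\cite{Th,FLP} provides each irreducible
isotopy class of infinite order with a preferred member, a pseudo-Anosov map~$f$. It
stretches the leaves of one measured foliation by a factor $\lambda>1$ and shrinks
those of another by the same factor, and its topological entropy $h(f)=\log\lambda$
is the least possible in the class. Handel explained this minimality at the level of
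orbits. If $g$ is isotopic to~$f$, then in the universal cover every orbit of $f$ is
followed at bounded distance by an orbit of~$g$~\cite{Ha1}; and if moreover
$h(g)=h(f)$, then $g$ is semiconjugate to~$f$~\cite{Ha2}.

In general $g$ also has orbits which follow no orbit of~$f$. Fathi~\cite{Fa} made room
for these by enlarging $f$ to a hyperbolic homeomorphism $\Phi$ of a space built from
the two trees dual to its foliations. Every $g$ isotopic to $f$ is semiconjugate to the
restriction $\Phi_g$ of $\Phi$ to a compact invariant set $L(g)\supset L(f)$.
F.~Rodriguez Hertz, J.~Rodriguez Hertz and Ures~\cite{HHU} showed that the
semiconjugacy identifies precisely those orbits which have lifts a bounded distance
apart. The \emph{global orbit quotient} $\Phi_g$ is therefore the part of the dynamics
of~$g$ which the fundamental group can detect. If $h_N(g)$ denotes the exponential
growth rate of the number of non-empty Nielsen classes of fixed points of~$g^n$, then
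\begin{equation}\label{eq:chain}
  h(f)\ \le\ h_N(g)\ \le\ h(\Phi_g)\ \le\ h(g).
\end{equation}
(See \cite[Sections 1 and 2.4]{CHHU}. The middle inequality holds because distinct
classes give distinct fixed points of $\Phi_g^n$, and $\Phi_g$ is expansive.)

\smallskip
Many homeomorphisms share the same quotient, and the problem of minimizing entropy
among them goes back to \cite[Question 4.5]{HHU}. The natural candidate for the
infimum is $h(\Phi_g)$. Recently Carrasco, F.~Rodriguez Hertz, J.~Rodriguez Hertz and
Ures \cite[Theorem 1.4]{CHHU} proved that if $g$ is a $C^\infty$ diffeomorphism with
$h(\Phi_g)>h(f)$, then $h(g)>h(\Phi_g)$. Their proof is by contradiction, and uses Pesin
theory together with a Sard argument. It does not estimate the difference, and they
left open the following questions.
\begin{itemize}
  \item Does the strict inequality hold for every homeomorphism isotopic to~$f$? (This
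  is part of \cite[Question 6.1]{CHHU}.)
  \item Can the gap be made arbitrarily small while the quotient is kept fixed, so that
  $h(\Phi_g)$ is the infimum of the entropies of its smooth realizations? Is the answer
  different for homeomorphisms? (This is \cite[Question 6.4]{CHHU}.)
\end{itemize}

\smallskip
We answer both. For arbitrary homeomorphisms $g$ isotopic to a pseudo-Anosov map~$f$ of
a closed orientable surface of genus at least two, we show that:
\begin{itemize}
  \item $h(g)-h(\Phi_g)\ge c\,(h(\Phi_g)-h(f))$, where $c>0$ depends only on~$f$ and on
  an upper bound for the Hausdorff distance from $L(g)$ to $L(f)$
  (Theorem~\ref{thm:main}).
  \item If a quotient has more entropy than~$f$, then the gap is bounded away from zero
  over all of its realizations, smooth or not (Corollary~\ref{cor:gap}).
  \item $h_N(g)=h(g)$ if and only if $h(g)=h(f)$ (Corollary~\ref{cor:nielsen}). This
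  was proved in~\cite{CHHU} for $C^\infty$ diffeomorphisms.
\end{itemize}

\smallskip
The proof rests on plane topology. The semiconjugacy gives each point of the
universal cover an expanding and a contracting coordinate, each with values in a tree.
Consider a path along which the contracting coordinate hardly changes, while the
expanding coordinate travels a long way. We show that its expanding coordinate is forced
to visit a large set of values, which depends on the endpoints of the path but not on the
route between them. When $h(\Phi_g)>h(f)$ this set is too big to lie in an arc, so the
path has to make many excursions into side branches of the tree. The outward and
return legs of an excursion are in turn forced to visit the same values as each other.
They cannot come close together while doing so, since a short cut would avoid a forced
value. We obtain pairs of points which are distinguished by $g$ but have the same expanding
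coordinate, and at every scale these account for a definite proportion of the quotient.

\smallskip
The idea that folds in the trees are responsible for the loss of entropy is
from~\cite{CHHU}. The way in which we turn pairs of orbits into entropy has a classical
model in symbolic dynamics, where a factor map of an irreducible shift of finite type
lowers entropy if it identifies two distinct words with the same beginning and
end~\cite{CP}. A related quotient, in which only connected sets of orbits are collapsed,
is studied by Garc\'ia-Sassi and Tal~\cite{GT}.

\section{Trees, coordinates, and global orbit quotients}\label{sec:defs}

Here we recall Fathi's construction and record the facts about it which we use.
We fix a closed connected orientable surface $M$ of genus at least two, a pseudo-Anosov map
$f\colon M\to M$ with dilatation $\lambda>1$, and a lift $F$ of $f$ to the universal
cover~$\tM$. The deck group is denoted by~$\Gamma$, and a \emph{translate} of a set means
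its image under an element of~$\Gamma$.

Informally, a point of $\tM$ is located by naming the stable and unstable leaves through
it. A homeomorphism $g$ isotopic to $f$ determines a second pair of coordinates of the
same kind, on which it acts exactly as $f$ acts on the first pair. The two pairs differ by a
bounded amount, but the bound is not determined by the quotient: it can be made
arbitrarily large by conjugating $g$ with a homeomorphism isotopic to the identity. Our
estimates therefore make no use of this bound. They depend only on the set of values
taken by the new coordinates.

\begin{notn}[$X$, $Y$, $x_0$, $y_0$, $\iota$, $d$]
The leaf spaces of the lifted stable and unstable foliations of $f$, metrized by the
transverse measures, are real trees; a singularity together with its separatrices
counts as a single leaf. We write:
\begin{itemize}
  \item $(X,d_X)$ and $(Y,d_Y)$ for the completions of the stable and unstable leaf
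  spaces, which are again real trees;
  \item $x_0\colon\tM\to X$ and $y_0\colon\tM\to Y$ for the projections, and
  $\iota=(x_0,y_0)$;
  \item $d=d_X+d_Y$ for the metric on $X\times Y$, and
  $d(p,q)=d(\iota(p),\iota(q))$ for $p,q\in\tM$.
\end{itemize}
The group $\Gamma$ acts on both trees by isometries. The map $F$ induces bijections of
the trees, also denoted~$F$, which multiply distances by $\lambda$ in~$X$ and by
$\lambda^{-1}$ in~$Y$.
\end{notn}

We will often use the facts that a connected subset of a real tree contains the arc between
any two of its points, and that balls and metric neighborhoods of arcs are connected.

The two foliations define a singular flat metric on the plane $\tM$, which is complete
and CAT(0). The words \emph{geodesic} and \emph{convex} refer to this metric. The
following properties are standard~\cite{FLP,St}.
\begin{enumerate}[(P1)]
  \item Each of $x_0$ and $y_0$ maps a geodesic segment monotonically onto an arc
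  (possibly a point), whose length is the corresponding transverse measure of the segment.
  \item Every leaf in $\tM$ is connected and unbounded. A non-singular leaf is a properly
  embedded line.
  \item No leaf in $\tM$ contains two singularities, and every half-leaf projects to a dense
  subset of~$M$.
\end{enumerate}

By (P1), preimages of balls under $x_0$ and $y_0$ are convex, and $d$ is a geodesic
metric on $\tM$ which is bi-Lipschitz equivalent to the flat one. Since the hyperbolic group
$\Gamma$ acts properly and cocompactly by isometries, $(\tM,d)$ is Gromov
hyperbolic~\cite{BH}. That is, there is $\delta>0$ such that any four points satisfy
\begin{equation}\label{eq:four}
 d(p_1,p_2)+d(p_3,p_4)\le
 \max\{d(p_1,p_3)+d(p_2,p_4),\ d(p_1,p_4)+d(p_2,p_3)\}+\delta .
\end{equation}

\begin{defns}[Coordinates $x$ and $y$, global orbit quotient]
Let $g$ be a homeomorphism isotopic to~$f$, and let $G$ be the lift of $g$ reached by
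lifting an isotopy starting at~$F$. By \cite{Fa} (see also \cite[Section 2.3]{CHHU}), the
limits
\begin{equation}\label{eq:limits}
  x=\lim_{n\to\infty}x_0\circ F^{-n}\circ G^{n},\qquad
  y=\lim_{n\to\infty}y_0\circ F^{n}\circ G^{-n}
\end{equation}
exist and are uniform on $\tM$, and the map $H=(x,y)\colon\tM\to X\times Y$ is continuous,
$\Gamma$-equivariant, and at bounded distance from~$\iota$. It satisfies
\[
  x\circ G=F\circ x\qquad\text{and}\qquad y\circ G=F\circ y .
\]
We write $L(g)$ for the compact subset $H(\tM)/\Gamma$ of $(X\times Y)/\Gamma$. The
\emph{global orbit quotient} $\Phi_g\colon L(g)\to L(g)$ is the homeomorphism induced by
$F\times F$.
\end{defns}

Note that $H$ is proper and uniformly continuous, and that $H=\iota$ when $g=f$.

\begin{defn}[Depth]
The \emph{depth} of $g$ is the least $A\ge0$ such that for every $z\in\tM$ there is some
$p\in\tM$ with $d(H(z),\iota(p))\le A$. Equivalently, it is the greatest distance of a point
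of $L(g)$ from~$L(f)$, so that it depends only on~$L(g)$.
\end{defn}

From now on we fix $A\ge0$ and a homeomorphism $g$ isotopic to $f$ with depth at most~$A$.
A \emph{constant} is a number which depends only on $f$ and~$A$, and not otherwise on~$g$.

\section{Filled continua}\label{sec:filled}

By \eqref{eq:limits}, each of $x$ and $y$ is a uniform limit of leaf space projections of
foliations of the plane. In this section we draw some topological consequences.
Lemma~\ref{lem:max} treats the coordinates one at a time, and Lemma~\ref{lem:join} treats
them together.

\begin{defn}[$\fl(\Lambda)$]
If $\Lambda\subset\tM$ is a continuum, then $\fl(\Lambda)$ is the union of $\Lambda$ with
the bounded components of its complement.
\end{defn}

Being a non-separating plane continuum, $\fl(\Lambda)$ has arbitrarily small simply
connected open neighborhoods.

\begin{lem}\label{lem:max}
The following statements hold for $x$, and likewise for~$y$.
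\begin{enumerate}[(a)]
  \item $x(\fl(\Lambda))=x(\Lambda)$ for every continuum $\Lambda\subset\tM$.
  \item The preimage under $x$ of an open ball is path connected.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi_n=F^{-n}\circ G^n$, a homeomorphism of $\tM$, so that $x_0\circ\phi_n\to x$
uniformly.

(a) If $z\in\fl(\Lambda)$ then $\phi_n(z)\in\fl(\phi_n(\Lambda))$. By (P2) the stable leaf
through $\phi_n(z)$ meets $\phi_n(\Lambda)$, so that $x_0(\phi_n(z))\in
x_0(\phi_n(\Lambda))$. Since $x(\Lambda)$ is compact, letting $n\to\infty$ gives $x(z)\in
x(\Lambda)$.

(b) Suppose that $x(z)$ and $x(z')$ lie in an open ball~$B$, and choose a concentric open
ball $B'$ of smaller radius which contains them both. For large~$n$ the points $\phi_n(z)$
and $\phi_n(z')$ lie in the convex set $x_0^{-1}(B')$, and
$\phi_n^{-1}(x_0^{-1}(B'))\subset x^{-1}(B)$. The preimage under $\phi_n$ of the geodesic
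between them is the required path.

For $y$, use $F^n\circ G^{-n}$ in place of~$\phi_n$.
\end{proof}

\begin{lem}[Joining points with nearby coordinates]\label{lem:join}
Let $r>0$, and put $R(r)=4r+2\delta+8A$. If $d(H(z),H(z'))<r$, then $z$ and $z'$ are joined
by a path whose image under $H$ lies within distance $R(r)$ of~$H(z)$.
\end{lem}

\begin{proof}
For $w\in\tM$ write $u(w)=d_X(x(w),x(z))$ and $v(w)=d_Y(y(w),y(z))$. By
Lemma~\ref{lem:max}(b), there are paths $\alpha$ and $\beta$ from $z$ to $z'$ with $u<r$ on
$\alpha$ and $v<r$ on~$\beta$. Let $\Lambda=\alpha\cup\beta$, and let
\[
  O_1=\{u<R(r)/2\},\qquad O_2=\{v<R(r)/2\}.
\]

We first show that $\fl(\Lambda)\subset O_1\cup O_2$. Let $w\in\fl(\Lambda)$, and put
$s=u(w)$ and $t=v(w)$. We may assume that $s,t\ge r$. By Lemma~\ref{lem:max}(a) there are
$w_1,w_2\in\Lambda$ with $x(w_1)=x(w)$ and $y(w_2)=y(w)$, and necessarily $w_1\in\beta$ and
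$w_2\in\alpha$. Therefore
\begin{align*}
  d(H(z),H(w))+d(H(w_1),H(w_2))&\ge 2s+2t-2r,\\
  d(H(z),H(w_1))+d(H(w),H(w_2))&\le 2s+2r,\\
  d(H(z),H(w_2))+d(H(w),H(w_1))&\le 2t+2r.
\end{align*}
Each of the four image points is within distance $A$ of $\iota(\tM)$, so they satisfy
\eqref{eq:four} with $\delta+8A$ in place of~$\delta$. Hence $\min(s,t)\le
2r+\delta/2+4A<R(r)/2$, as claimed.

Now choose a simply connected open set $O$ with $\fl(\Lambda)\subset O\subset O_1\cup O_2$.
Since $H_1(O)=0$, the Mayer--Vietoris sequence shows that
\[
  H_0(O\cap O_1\cap O_2)\longrightarrow H_0(O\cap O_1)\oplus H_0(O\cap O_2)
\]
is injective (this is the classical argument for Alexander's lemma). The paths $\alpha$ and
$\beta$ show that the class of $z-z'$ is in its kernel. So $z$ and $z'$ are joined by a path
in $O_1\cap O_2$.
\end{proof}

We will also need a continuous map of the plane which approximates~$H$.

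\begin{lem}\label{lem:rho}
There is a continuous $\rho\colon\tM\to\tM$ with $d(\iota(\rho(z)),H(z))\le 2A+2$ for
all~$z$.
\end{lem}

\begin{proof}
Triangulate $\tM$ so finely that the image under $H$ of each triangle has diameter at
most~$1$. For each vertex $w$, choose $\rho(w)$ with $d(\iota(\rho(w)),H(w))\le A$. Extend
$\rho$ over the edges by geodesics of constant speed, and over each triangle by geodesic
coning from one of its vertices. If $z$ lies in a triangle, then the images of its three
vertices lie in the convex set
\[
  \{p\,:\,d_X(x_0(p),x(z))\le A+1\ \text{ and }\ d_Y(y_0(p),y(z))\le A+1\},
\]
and hence so does~$\rho(z)$.
\end{proof}

\section{Covering numbers}\label{sec:cover}

Since only the coordinate $x$ is expanded, the entropy of $\Phi_g$ can be bounded by
counting in the tree~$X$. This section sets up the count.

\begin{notn}[$D$, $K$, $\Delta$, $W$, $\theta$]
Fix a point $o\in\tM$ and a constant $D$ such that every point of $(\tM,d)$ is within
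distance $D-A$ of the orbit~$\Gamma o$. We write:
\begin{itemize}
  \item $K=\{z\in\tM\,:\,d(H(z),\iota(o))\le D\}$, a compact set whose translates
  cover~$\tM$;
  \item $\Delta=x(K)$, a compact subset of~$X$;
  \item $W(E,\eps)$ for the least number of sets of diameter at most $\eps$ needed to cover
  a set $E\subset X$, and $W(\eps)=W(\Delta,\eps)$;
  \item $\theta=\limsup_{n\to\infty}\frac1n\log W(\lambda^{-n})$.
\end{itemize}
\end{notn}

We have $W(F^n(E),\lambda^n\eps)=W(E,\eps)$. Also, because $W$ is monotonic, the value of
$\theta$ is unchanged if $n$ is restricted to the multiples of a given positive integer.

\begin{lem}\label{lem:bounded}
For each $r>0$ there is a number $N(r)$, depending only on $f$, $A$ and~$r$, such that if
$Z\subset\tM$ and $\diam H(Z)\le r$, then $W(x(Z),\eps)\le N(r)\,W(\eps)$ for all $\eps>0$.
\end{lem}

\begin{proof}
The points $\gamma o$ for which $\gamma K$ meets $Z$ form a set of diameter at most $r+2D$.
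Let $N(r)$ be the greatest cardinality of a subset of $\Gamma o$ with at most this diameter.
Then $x(Z)$ is covered by at most $N(r)$ translates of~$\Delta$.
\end{proof}

\begin{lem}\label{lem:theta}
Let $r>0$, and let $m\ge1$ be an integer. Then:
\begin{enumerate}[(a)]
  \item $h(\Phi_g)\le\theta\le\log N(2\lambda D)$;
  \item $W(\eps)\le N(r+2D)\,W(r\lambda^{-m})\,W(\lambda^m\eps)$ for all $\eps>0$; and
  \item $N(r+2D)\,W(r\lambda^{-m})\ge e^{\theta m}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Given $\eps>0$, cover $y(K)$ by finitely many sets of diameter at most~$\eps$, and
cover $\Delta$ by $W(\eps\lambda^{-n})$ sets of diameter at most $\eps\lambda^{-n}$. The
products of these sets cover $H(K)$, which projects onto $L(g)$, and their first $n$ images
under $F\times F$ have diameter at most~$2\eps$. Hence $h(\Phi_g)\le\theta$. Next,
Lemma~\ref{lem:bounded} with $Z=G(K)$ gives $W(\eps/\lambda)=W(F(\Delta),\eps)\le
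N(2\lambda D)\,W(\eps)$, which yields the upper bound for~$\theta$.

(b) If $E\subset\Delta$ has diameter at most $r\lambda^{-m}$, then $Z=G^m(K\cap x^{-1}(E))$
satisfies $x(Z)=F^m(E)$ and $\diam H(Z)\le r+2D$. So $W(E,\eps)\le
N(r+2D)\,W(\lambda^m\eps)$ by Lemma~\ref{lem:bounded}, and $\Delta$ is the union of
$W(r\lambda^{-m})$ such sets.

(c) Iterating (b) gives $W(\lambda^{-jm})\le\bigl(N(r+2D)\,W(r\lambda^{-m})\bigr)^j\,W(1)$
for all~$j\ge1$.
\end{proof}

\section{Forced sets in tubes}\label{sec:forced}

We now show that a path on which $y$ is almost constant, and on which $x$ changes by a
large amount, has to visit a definite fraction of a translate of~$\Delta$. The reason is that
finitely many paths of this kind can be linked up, far from~$\Delta$, to form a loop
around~$K$. Lemma~\ref{lem:max}(a) then says that between them they take every value
in~$\Delta$.

\begin{defns}[Tube, spanning path, forced set]
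The \emph{tube} with center $v\in Y$ is the open set
\[
  T(v)=\{z\in\tM\,:\,d_Y(y(z),v)<1\}.
\]
A path $J$ in $\tM$ \emph{spans} an arc $I\subset X$ if $I\subset x(J)$. Suppose that $I$
has length $\ell$ and is spanned by some path in a tube~$T$. The \emph{forced set} $U(T,I)$
consists of those points of $X$ which are within distance $\ell$ of~$I$, and which lie in
$x(J)$ for every path $J$ in $T$ that spans~$I$.
\end{defns}

Note that $G(T(v))\subset T(F(v))$, and that every path spans the arc between the
$x$-coordinates of its endpoints.

The loop around $K$ will be modeled on a polygon in the flat metric. Put $B=2A+4$, and
choose a constant
\begin{equation}\label{eq:Rstar}  R_*>B+1+(2A+2)+D+R(D+2A+3)
\end{equation}
which is neither the distance from $x_0(o)$ to a singular stable leaf nor the distance from
$y_0(o)$ to a singular unstable leaf. The set
\[
  S=\{p\in\tM\,:\,d_X(x_0(p),x_0(o))\le R_*\ \text{ and }\ d_Y(y_0(p),y_0(o))\le R_*\}
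\]
is a compact convex neighborhood of~$o$. Near a point where one of the two distances equals
$R_*$, the corresponding leaf is non-singular, so that distance is a flat coordinate.
Therefore $S$ is a contractible surface with corners, and hence a closed disk. Its boundary
consists of unstable segments $\sigma_1,\dots,\sigma_k$ alternating with stable segments
$\tau_1,\dots,\tau_k$, all in non-singular leaves, with
\[
  d_Y(y_0(\sigma_j),y_0(o))=d_X(x_0(\tau_j),x_0(o))=R_* .
\]
We label them so that $\sigma_j$ runs from $p_j$ to $q_j$, and $\tau_j$ from $q_j$ to
$p_{j+1}$, with indices modulo~$k$. The polygon, and in particular the number~$k$, depends
only on $f$ and~$A$.

\begin{defns}[Following a side, $U_j$]
A path $J$ from $z$ to $z'$ \emph{follows} $\sigma_j$ if
\[
  d(H(z),\iota(p_j))\le B,\qquad d(H(z'),\iota(q_j))\le B,
\]
and $y(J)$ lies within distance $B$ of the point $y_0(\sigma_j)$. We write $U_j$ for the set
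of points of $\Delta$ which lie in $x(J)$ for every path $J$ that follows~$\sigma_j$.
\end{defns}

\begin{lem}\label{lem:polygon}
$\Delta=U_1\cup\dots\cup U_k$.
\end{lem}

\begin{proof}
Suppose that $z\in K$ and that $x(z)$ belongs to no~$U_j$. For each $j$, choose a path $J_j$
following $\sigma_j$ with $x(z)\notin x(J_j)$. The $x$-coordinates of the end of $J_j$ and of
the start of $J_{j+1}$ are within distance $B$ of the point $x_0(\tau_j)$. By
Lemma~\ref{lem:max}(b), we can join the former to the latter by a path $\alpha_j$ with
$x(\alpha_j)$ within distance $B+1$ of $x_0(\tau_j)$. Let $\Lambda$ be the loop
$J_1\alpha_1\cdots J_k\alpha_k$. Every point $w$ of $\Lambda$ satisfies
\begin{equation}\label{eq:far}
  d(H(w),\iota(o))\ge R_*-B-1 .
\end{equation}

Let $\rho$ be given by Lemma~\ref{lem:rho}. Let $X_j$ be the preimage under $x_0$, and $Y_j$
the preimage under~$y_0$, of the closed balls of radius $B+2A+3$ about $x_0(\tau_j)$ and
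$y_0(\sigma_j)$ respectively. These sets are convex, and by \eqref{eq:Rstar} none of them
contains~$o$. We have
\[
  \sigma_j\cup\rho(J_j)\subset Y_j\qquad\text{and}\qquad
  \tau_j\cup\rho(\alpha_j)\subset X_j .
\]
Parameterize $\partial S$ so that $\sigma_j$ corresponds to $J_j$ and $\tau_j$ to
$\alpha_j$. The geodesic homotopy from $\rho\circ\Lambda$ to $\partial S$ then avoids~$o$, so
that $\rho\circ\Lambda$ is essential in $\tM\setminus\{o\}$.

It follows that there is some $z'\in\fl(\Lambda)$ with $\rho(z')=o$. For otherwise $\Lambda$
would lie in a simply connected open set disjoint from the closed set $\rho^{-1}(o)$, and
$\rho\circ\Lambda$ would be inessential.

Now $d(H(z),H(z'))<D+2A+3$. By Lemma~\ref{lem:join}, $z$ is joined to $z'$ by a path whose
image under $H$ lies within distance $D+R(D+2A+3)$ of~$\iota(o)$. This path is disjoint from
$\Lambda$ by \eqref{eq:Rstar} and~\eqref{eq:far}, and so $z\in\fl(\Lambda)$. Therefore
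$x(z)\in x(\Lambda)$ by Lemma~\ref{lem:max}(a). But $x(z)$ lies in none of the sets $x(J_j)$
by their choice, and in none of the sets $x(\alpha_j)$ since these are further than $D$ from
$x_0(o)$. This is a contradiction.
\end{proof}

To apply this we need to find paths which follow the sides. They are supplied by the
minimality of the unstable foliation.

\begin{lem}\label{lem:minimal}
There is a constant $\ell_0$ with the following property. Let $\omega$ be a geodesic segment
such that $x_0(\omega)$ has length at least $\ell_0$ and $y_0(\omega)$ has length at most
$2A+2$. Then for each $j$ there is some $\gamma\in\Gamma$ such that both $\gamma p_j$ and
$\gamma q_j$ are within $d$-distance $1$ of~$\omega$.
\end{lem}

\begin{proof}
If not, then the conclusion fails for one fixed $j$ and for arbitrarily long segments, and
hence also for all of their subsegments and translates. By (P1) we can choose subsegments
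$\omega_n$ of length $n$ such that $y_0(\omega_n)$ has length at most $(2A+2)/n$. After
translating and passing to a subsequence, the $\omega_n$ converge uniformly on compact sets to
a geodesic ray on which $y_0$ is constant.

By (P3), this ray contains an unstable half-leaf, and all of the tails of this half-leaf have
dense projection to~$M$. Since $\sigma_j$ has arbitrarily thin flat rectangular neighborhoods,
the ray passes within distance $1/2$ of both endpoints of some translate of~$\sigma_j$. So
$\omega_n$ passes within distance $1$ of them for large~$n$, a contradiction.
\end{proof}

We fix the constant $\ell=\max\{\ell_0+2A,\ D+R_*+A+1\}$, noting that $\ell\ge1$.

\begin{lem}[Forced sets are large]\label{lem:forced}
Let $I$ be an arc of length $\ell$ which is spanned by some path in a tube~$T$. Then
$W(U(T,I),\eps)\ge W(\eps)/k$ for all $\eps>0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:polygon}, it is enough to show that $U(T,I)$ contains a translate of
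each~$U_j$.

Let $v$ be the center of~$T$. There are points $w,w'\in T$ whose $x$-coordinates are the
endpoints of~$I$. Choose $p,p'\in\tM$ with $\iota(p)$ and $\iota(p')$ within distance $A$ of
$H(w)$ and $H(w')$ respectively, and let $\omega$ be the geodesic from $p$ to~$p'$. By (P1),
$y_0(\omega)$ lies within distance $A+1$ of~$v$, while $x_0(\omega)$ lies within distance $A$
of $I$ and has length at least $\ell-2A$. So Lemma~\ref{lem:minimal} applies, and provides
$\gamma\in\Gamma$ such that
\begin{itemize}
  \item $x_0(\gamma p_j)$ and $x_0(\gamma q_j)$ are within distance $A+1$ of points $a$ and
  $a'$ of~$I$; and
  \item $y_0(\gamma\sigma_j)$ is within distance $A+2$ of~$v$.
\end{itemize}

Let $J$ be any path in $T$ which spans~$I$. Reversing it if necessary, it has a subpath $J'$
from a point with $x$-coordinate $a$ to a point with $x$-coordinate~$a'$. Since $y(J')$ lies
within distance $A+3$ of $y_0(\gamma\sigma_j)$, and $(A+1)+(A+3)=B$, the path $\gamma^{-1}J'$
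follows~$\sigma_j$. Hence $\gamma U_j\subset x(J)$.

Finally, $\gamma U_j\subset\gamma\Delta$ lies within distance $D$ of $x_0(\gamma o)$, and
$x_0(\gamma o)$ is at distance $R_*$ from $x_0(\gamma p_j)$. So $\gamma U_j$ lies within
distance $D+R_*+A+1\le\ell$ of~$I$, and $\gamma U_j\subset U(T,I)$.
\end{proof}

\section{Twins}\label{sec:twins}

In this section we assume that $\theta>\log\lambda$. The forced sets are then much larger than
arcs, and we use Lemma~\ref{lem:forced} at two different scales to find many values of $x$
which a path must take twice, at points which are kept apart.

\begin{notn}[$N_0$, $m$, $\mu$, $\eta$]
Let $N_0=N(2000\ell+2D)$, and let $m$ be the least positive integer such that
\begin{equation}\label{eq:m}
  \lambda^m\ge2\qquad\text{and}\qquad e^{\theta m}\ge 2kN_0\,\lambda^m .
\end{equation}
We write $\mu=\lambda^m$ and $\eta=\ell/\mu$.
\end{notn}

The integer $m$ is not a constant. However, it is at most
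\[
  1+\frac{\log2}{\log\lambda}+\frac{\log(2kN_0)}{\theta-\log\lambda},
\]
and $\theta$ is bounded above by a constant (Lemma~\ref{lem:theta}(a)). So there is a constant
$C$ with
\begin{equation}\label{eq:C}
  m\,(\theta-\log\lambda)\le C .
\end{equation}

\begin{defn}[Twins]
Let $T$ be a tube and $b\in X$. Two points of $T\cap x^{-1}(b)$ are \emph{twins over~$b$} if
they lie in different components of the open set
\[
  \{z\in T\,:\,d_X(x(z),b)<100\eta\}.
\]
\end{defn}

\begin{lem}[Twins are plentiful]\label{lem:twins}
Let $J$ be a path in a tube~$T$ whose endpoints have $x$-coordinates at distance $\ell$ from
each other. Then there is a set $V\subset x(J)$ such that $J$ contains a pair of twins over
each point of~$V$, and
\[
  W(V,\eps)\ge\kappa\,W(\eps)\qquad\text{for all }\eps\le\mu^{-1},
\]
where $\kappa$ is the constant $1/(2k^2N_0)$.
\end{lem}

\begin{proof}
Let $I$ be the arc between the $x$-coordinates of the endpoints of~$J$, and let $E$ be a
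maximal subset of $U(T,I)$ whose points are at least $1000\eta$ apart. It is finite, since
$U(T,I)$ is contained in the compact set~$x(J)$. By Lemma~\ref{lem:forced},
Lemma~\ref{lem:theta}(c), and~\eqref{eq:m},
\[
  |E|\ \ge\ W(U(T,I),2000\eta)\ \ge\ W(2000\eta)/k\ \ge\ 2\mu .
\]
If two points of $E$ are within distance $200\eta$ of~$I$, then their nearest points on $I$ are
at least $600\eta$ apart. Since $I$ has length $\mu\eta$, there are at most $1+\mu/600\le\mu$
such points. The set $E'$ of points of $E$ which are further than $200\eta$ from $I$ therefore
satisfies
\begin{equation}\label{eq:tips}
  |E'|\ \ge\ W(2000\eta)/2k .
\end{equation}

Fix $a\in E'$. The path $J$ meets $x^{-1}(a)$, since $a\in U(T,I)$. Let $J^-$ be the part of $J$
up to its first visit to $x^{-1}(a)$, and $J^+$ the part after its last visit. Each of $x(J^-)$
and $x(J^+)$ is a connected set containing $a$ and a point of~$I$, and so contains the arc from
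$a$ to the nearest point of~$I$. Let $I_a$ be the subarc of this arc consisting of the points
whose distance from $a$ is between $150\eta$ and $151\eta$.

The paths $G^m(J^-)$ and $G^m(J^+)$ lie in a common tube~$T'$, and both of them span the arc
$F^m(I_a)$, which has length~$\ell$. Put
\[
  V_a=F^{-m}\bigl(U(T',F^m(I_a))\bigr).
\]
By the definition of forced sets and Lemma~\ref{lem:forced}:
\begin{enumerate}[(i)]
  \item $V_a\subset x(J^-)\cap x(J^+)$;
  \item every point of $V_a$ is at distance between $149\eta$ and $152\eta$ from~$a$; and
  \item $W(V_a,\eps)\ge W(\mu\eps)/k$ for all $\eps>0$.
\end{enumerate}

Let $b\in V_a$, and choose points $z^\pm$ of $J^\pm$ with $x(z^\pm)=b$. These are twins over~$b$.
For if they were not, then by (ii) they could be joined by a path in $T$ which avoids
$x^{-1}(a)$. Substituting it for the part of $J$ between $z^-$ and $z^+$, we would obtain a path
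in $T$ which has the same endpoints as~$J$, and so spans~$I$, but which avoids $x^{-1}(a)$. This
contradicts $a\in U(T,I)$.

Let $V$ be the union of the sets $V_a$ for $a\in E'$. By (ii), these sets are further than
$\eta\ge\mu^{-1}$ from one another. So for $\eps\le\mu^{-1}$ we have, using \eqref{eq:tips},
(iii), and Lemma~\ref{lem:theta}(b) with $r=2000\ell$,
\[
  W(V,\eps)=\sum_{a\in E'}W(V_a,\eps)\ \ge\ \frac{W(2000\eta)\,W(\mu\eps)}{2k^2}
  \ \ge\ \frac{W(\eps)}{2k^2N_0}. \qedhere
\]
\end{proof}

\section{The entropy gap}\label{sec:gap}

It remains to show that the twins produced at different scales combine to give exponentially
many orbits of~$g$ over each part of the quotient. We use Bowen's theorem that the entropy of
a map of a compact surface equals that of its lift to the universal cover
(\cite{Bo}, \cite[Theorem 8.12]{Wa}). In particular, for any compact $J\subset\tM$ and any
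$\zeta>0$, the entropy $h(g^m)=m\,h(g)$ is at least the exponential growth rate in $n$ of the
number of sets needed to cover~$J$ whose images under $G^{sm}$, for $0\le s\le n$, all have
diameter less than~$\zeta$.

\begin{thm}\label{thm:main}
Let $f$ be a pseudo-Anosov map of a closed connected orientable surface of genus at least two,
and let $A\ge0$. There is a number $c>0$ such that every homeomorphism $g$ isotopic to~$f$ with
depth at most $A$ satisfies
\[
  h(g)-h(\Phi_g)\ \ge\ c\,\bigl(h(\Phi_g)-h(f)\bigr).
\]
\end{thm}

\begin{proof}
By \eqref{eq:chain} we may assume that $h(\Phi_g)>\log\lambda$. Then $\theta>\log\lambda$ by
Lemma~\ref{lem:theta}(a), and the notation and results of Section~\ref{sec:twins} are
available. Let $N_1=N(8\ell+1)$. We will show that
\begin{equation}\label{eq:goal}
  h(g)\ \ge\ \theta+\frac1m\log(1+\kappa/N_1).
\end{equation}
In view of \eqref{eq:C} and the inequality $\theta\ge h(\Phi_g)$, the theorem follows with
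$c=C^{-1}\log(1+\kappa/N_1)$.

Applying a high iterate of $G$ to any path on which $x$ is not constant, we obtain a path $J_0$
and a point $v\in Y$ such that $\diam x(J_0)>2\ell$ and $d_Y(y(z),v)<1/2$ for all $z\in J_0$. For
$s\ge0$, write
\[
  T_s=G^{-sm}\bigl(T(F^{sm}(v))\bigr)=\{z\in\tM\,:\,d_Y(y(z),v)<\mu^s\}\ \supset J_0 .
\]

Fix a positive integer~$n$, and put $\eps=\mu^{-n-1}$. Let $\cP$ be a partition of $x(J_0)$ into
the least possible number of sets of diameter at most~$\eps$, which we call \emph{cells}. We
have the following three estimates.
\begin{enumerate}[(E1)]
  \item There are at least $W(\eps)/k$ cells.
  \item If $0\le s\le n+1$, then a closed ball of radius $3\ell\mu^{-s}$ in $X$ meets at most
  $N_1W(\mu^s\eps)$ cells.
  \item Let $0\le s\le n$, and let $J$ be a subpath of $J_0$ whose endpoints have $x$-coordinates
  at distance $\ell\mu^{-s}$. Then there are at least $\kappa\,W(\mu^s\eps)$ cells which contain
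  a point $b$ such that two points of $J\cap x^{-1}(b)$ lie in different components of
  \[
    \{z\in T_s\,:\,d_X(x(z),b)<100\ell\mu^{-s-1}\}.
  \]
\end{enumerate}
Here (E1) follows from Lemma~\ref{lem:forced}, since $J_0$ lies in a tube and spans an arc of
length~$\ell$; and (E3) is Lemma~\ref{lem:twins} applied to $G^{sm}(J)$. For (E2), let $E$ be the
union of the cells which meet the ball. By the minimality of~$\cP$, there are at most $W(E,\eps)$
of them. The set $E$ has diameter at most $8\ell\mu^{-s}$, so $Z=G^{sm}(J_0\cap x^{-1}(E))$ has
$\diam H(Z)\le8\ell+1$, and Lemma~\ref{lem:bounded} gives $W(E,\eps)\le N_1W(\mu^s\eps)$.

\medskip
We now classify the points of $J_0$ over each cell. Choose a point $a_P$ in each cell~$P$, and
let $Z_P=J_0\cap x^{-1}(P)$. For $0\le s\le t\le n$ define
\[
  r_{s,t}=50\ell\mu^{-s-1}+20\ell\mu^{-t-1},\qquad
  O_{s,t}(P)=\{z\in T_s\,:\,d_X(x(z),a_P)<r_{s,t}\},
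\]
so that $O_{s,t}(P)$ is an open set containing~$Z_P$. Say that two points of $Z_P$ are
\emph{$t$-equivalent} if they lie in the same component of $O_{s,t}(P)$ for every $s\le t$, and
let $e_t(P)\ge1$ be the number of equivalence classes. Since the radii decrease as $t$ increases,
$(t+1)$-equivalence refines $t$-equivalence. The purpose of the decrease is to let us compare the
classes over nearby cells.

These classes are detected by the dynamics of~$g$. By uniform continuity there is $\zeta>0$,
depending on $g$ but not on~$n$, such that on any geodesic joining two points less than $\zeta$
apart, $x$ varies by at most $\ell/\mu$ and $y$ by at most~$1/2$. Call a subset of $J_0$
\emph{small} if its images under $G^{sm}$, for $0\le s\le n$, all have diameter less than~$\zeta$.
If $z$ and $z'$ lie in a small set and also in~$Z_P$, then for each $s\le n$ the preimage under
$G^{sm}$ of the geodesic from $G^{sm}(z)$ to $G^{sm}(z')$ lies in $O_{s,n}(P)$. So $z$ and $z'$ are
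$n$-equivalent; in particular, all of the numbers $e_t(P)$ are finite. Moreover, the image under
$x$ of a small set has diameter at most $\ell\mu^{-n-1}$, so it meets at most $N_1W(1)$ cells
by~(E2). Therefore every cover of $J_0$ by small sets has at least
\begin{equation}\label{eq:small}
  \frac{1}{N_1W(1)}\sum_{P\in\cP}e_n(P)
\end{equation}
elements.

\medskip
The main step is to show that, for $0\le t<n$,
\begin{equation}\label{eq:growth}
  \sum_{P\in\cP}e_{t+1}(P)\ \ge\ (1+\kappa/N_1)\sum_{P\in\cP}e_t(P).
\end{equation}
Write $r=\ell\mu^{-t-1}$ and $w=W(\mu^{t+1}\eps)$. Since $\mu\ge2$ and $\ell\ge1$, we have
\begin{equation}\label{eq:radii}
  \eps\le r/\mu,\qquad\text{and}\qquad r_{s,t}\ge70r,\quad r_{s,t}-r_{s,t+1}\ge10r
  \quad\text{for }s\le t .
\end{equation}

Fix a cell~$Q$, and choose points $z_i$, for $1\le i\le e_t(Q)$, representing the $t$-equivalence
classes in~$Z_Q$. Since $\diam x(J_0)>2r$, we can follow $J_0$ from $z_i$, in one direction or the
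other, until $x$ first reaches distance $r$ from $x(z_i)$. Call this subpath~$J_i$. Then $x(J_i)$
lies within distance $2r$ of~$a_Q$.

By (E3) with $s=t+1$, each $J_i$ provides a pair of points in at least $\kappa w$ of the
sets~$Z_P$. Choose one pair $z_i',z_i''$ in each of them, and let $j(P)$ be the number of indices
$i$ which provide a pair in~$Z_P$. Thus
\begin{equation}\label{eq:pairs}
  \sum_{P\in\cP}j(P)\ \ge\ \kappa\,w\,e_t(Q).
\end{equation}
If $j(P)>0$ then $d_X(a_P,a_Q)\le3r$, and the pairs in $Z_P$ have the following properties.
\begin{enumerate}[(a)]
  \item \emph{$z_i'$ and $z_i''$ are $t$-equivalent.} They are joined by part of~$J_i$, which lies
  in $O_{s,t}(P)$ for every $s\le t$ by~\eqref{eq:radii}.

  \item \emph{$z_i'$ and $z_i''$ are not $(t+1)$-equivalent.} Their common $x$-coordinate $b$ is
  within distance $\eps$ of~$a_P$, and $r_{t+1,t+1}+\eps\le71\ell\mu^{-t-2}$. So $O_{t+1,t+1}(P)$
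  is contained in the set displayed in~(E3), in different components of which they lie.

  \item \emph{Points provided by distinct indices $i$ and $i'$ are not $(t+1)$-equivalent.} There
  is some $s\le t$ for which $z_i$ and $z_{i'}$ lie in different components of $O_{s,t}(Q)$. By
  \eqref{eq:radii}, the paths $J_i$ and $J_{i'}$ are contained in these respective components, and
  $O_{s,t+1}(P)\subset O_{s,t}(Q)$.
\end{enumerate}
Consequently a $t$-equivalence class in $Z_P$ which contains $j\ge1$ of the pairs splits into at
least $2j\ge j+1$ classes for $(t+1)$-equivalence. Hence $e_{t+1}(P)-e_t(P)\ge j(P)$, and
\eqref{eq:pairs} gives
\[
  \sum_{P\,:\,d_X(a_P,a_Q)\le3r}\bigl(e_{t+1}(P)-e_t(P)\bigr)\ \ge\ \kappa\,w\,e_t(Q).
\]
Now sum over~$Q$. The terms on the left are non-negative, and by (E2) each cell $P$ occurs for at
most $N_1w$ cells~$Q$. Dividing by $N_1w$ gives~\eqref{eq:growth}.

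\medskip
Combining (E1), \eqref{eq:small}, and \eqref{eq:growth}, every cover of $J_0$ by small sets has at
least
\[
  \frac{(1+\kappa/N_1)^n\;W(\mu^{-n-1})}{k\,N_1\,W(1)}
\]
elements. Letting $n\to\infty$ gives $m\,h(g)\ge\log(1+\kappa/N_1)+m\theta$, which
is~\eqref{eq:goal}.
\end{proof}

The depth of $g$ is finite and is determined by~$L(g)$. The theorem therefore gives the strict
inequality for every homeomorphism, and gives it uniformly over all of the realizations of a
quotient.

\begin{cor}\label{cor:gap}
Let $g_0$ be a homeomorphism isotopic to~$f$ with $h(\Phi_{g_0})>h(f)$. Then
\[
  \inf\{h(g)\,:\,g\text{ is a homeomorphism isotopic to }f\text{ with }L(g)=L(g_0)\}
  \ >\ h(\Phi_{g_0}).
\]
\end{cor}

\begin{proof}
All of these homeomorphisms have the same depth as~$g_0$, and satisfy $\Phi_g=\Phi_{g_0}$. So each
has entropy at least $h(\Phi_{g_0})+c\,(h(\Phi_{g_0})-h(f))$, with the same $c>0$.
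\end{proof}

\begin{cor}\label{cor:nielsen}
Let $g$ be a homeomorphism isotopic to~$f$ with depth at most~$A$, and let $c$ be as in
Theorem~\ref{thm:main}. Then
\[
  h_N(g)-h(f)\ \le\ \frac{h(g)-h(f)}{1+c}.
\]
In particular, $h_N(g)=h(g)$ if and only if $h(g)=h(f)$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} says that $(1+c)\,(h(\Phi_g)-h(f))\le h(g)-h(f)$. Both statements now follow
from~\eqref{eq:chain}, since $h(\Phi_g)$, and hence $h_N(g)$, is finite by Lemma~\ref{lem:theta}(a).
\end{proof}

Corollary~\ref{cor:gap} shows that the infimum in the minimization problem of
\cite[Question 4.5]{HHU} is not the entropy of the quotient, except possibly when this entropy is
$h(f)$. It does not decide whether the infimum is attained.

\end{document}
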